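# How smooth can a stationary Gaussian process be at an exceptional point?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a continuous Gaussian process with stationary increments whose Hölder exponent at a fixed time is $H$. With no further hypothesis, we prove that almost surely the exponent at every time lies in $[H,H+\frac12]$, and that it is at least $h$ on a set of dimension at most $1-2(h-H)$. Both bounds are attained for every $H>0$, and a large class of multifractal spectra can be prescribed. We also find the optimal form of the Paley–Wiener–Zygmund theorem for these processes. The bound $\mathbb E(X(t+r)-X(t))^2\ge cr^{2\beta}$ forces nowhere differentiability if and only if $\beta<7/8$. For $7/8\le\beta<1$, the largest possible dimension of the set of points of differentiability is $8\beta-7$.

## 1. Introduction

Write $f\in C^h(t)$ if $f(t+s)-P(s)=O(|s|^h)$ as $s\to0$ for some polynomial $P$. The pointwise Hölder exponent is $\alpha_f(t)=\sup\{h:f\in C^h(t)\}$.

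### Previous work

For a continuous Gaussian process, $\alpha_X(t)$ is almost surely deterministic at each fixed $t$. Ayache [1] discovered that the function $t\mapsto\alpha_X(t)$ can nevertheless be random. His examples are multifractional Brownian motions, studied further by Balança [3]. The best subsequent results are these.

- Ayache [2] proved that a stationary Gaussian field has a constant exponent under conditions on its spectral density. He asked whether stationarity always rules out multifractality.
- Esser, Jaffard and Vedel [5] asked how much the exponent along a path can differ from its fixed-point value. For wavelet series on the line with independent Gaussian coefficients, they proved that the gain is at most $1$, with a corresponding dimension bound. They also showed that gains close to $1$ occur and that the exceptional set can have full dimension.
- Zhao [11] answered Ayache's question negatively, using stationary processes with absolutely continuous spectra and finite dependence range. The mere existence of a multifractal stationary Gaussian process is therefore not claimed as new here.

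A related classical problem is to extend the nowhere differentiability of Brownian motion [9] to other Gaussian processes; see [4, 6, 7, 8, 10]. As far as I know, the earlier nowhere differentiability theorems that reach processes smoother than Brownian motion require more than a lower bound on the variance of the increments. They also assume regularity of the covariance or spectrum, or some decorrelation.

We give sharp answers to both problems, the size of the gain and nowhere differentiability, for the whole class of Gaussian processes with stationary increments.

### Results

Throughout, $X$ is a real centered Gaussian field on $\mathbb R^N$ with continuous paths and stationary increments. Thus
$$\sigma^2(s):=\mathbb E(X(t+s)-X(t))^2=\int|e^{is\cdot\xi}-1|^2\,\mu(d\xi)+s\cdot\Sigma s ,$$
where $\Sigma$ is a nonnegative definite matrix and $\mu$ is a symmetric measure on $\mathbb R^N\setminus\{0\}$ integrating $\min(1,|\xi|^2)$. For $k\ge0$ put $\mathcal A_k=\{2^k\le|\xi|<2^{k+1}\}$ and $\mu_k=\mu(\mathcal A_k)$. The *index* of $X$ is
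$$H=\liminf_{k\to\infty}\frac{-\log_4\mu_k}{k}.$$
We assume $H<\infty$, since otherwise the paths are smooth. Dimension means Hausdorff dimension, and a negative upper bound on a dimension means that the set is empty.

**Theorem 1 (universal bound).** *Almost surely, $H\le\alpha_X(t)\le H+N/2$ for all $t$, and*
$$\dim\{t:\alpha_X(t)\ge h\}\le N-2(h-H)\qquad\text{for all }h\ge H.$$

In particular $\alpha_X=H$ almost everywhere. By stationarity, $H$ is the almost sure exponent at each fixed point.

**Theorem 2 (sharpness and prescribed spectra).** *Let $0<H<H^*$, $\Delta=H^*-H$ and $\tau=\min(1,H^*)$. When $\Delta\le1$, put*
$$\gamma_*(h)=\frac{2\tau(h-H)}{\tau-H^*+h},\qquad H<h\le H^*.$$

*(a) Suppose $\Delta\le\min(1,N/2)$. Let $\gamma$ be any nondecreasing left-continuous function on $(H,H^*]$ with $\gamma_*\le\gamma\le\min(2,N)$. There is a stationary Gaussian field of index $H$ such that, almost surely, $\alpha_X$ has range $[H,H^*]$ and*
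$$\dim\{t:\alpha_X(t)=h\}=N-\gamma(h)\qquad\text{for all }h\in(H,H^*].$$

*(b) Conversely, suppose $X$ has index $H$ and, almost surely, $\{\alpha_X\ge H^*\}$ is nonempty and has dimension $N-2\Delta$. Then $\Delta\le\min(1,N/2)$, and almost surely $\dim\{\alpha_X\ge h\}\le N-\gamma_*(h)$ for all $h\in(H,H^*]$.*

One may take $\gamma=\gamma_*$, and $\gamma_*(H^*)=2\Delta$. So equality in Theorem 1 at a given $h$ is possible exactly when $h-H\le\min(1,N/2)$. For $N=1,2$ this is the whole range. Among fields with equality at $H^*$, the largest spectrum is $N-\gamma_*$. For example, when $N=1$, $H=\frac12$ and $H^*=1$, it is $1/h-1$.

**Theorem 3 (optimal nowhere differentiability).** *Let $N=1$.*

*(a) Suppose $\sigma(r)\ge cr^\beta$ for all small $r>0$, where $c>0$ and $0<\beta<1$. Then almost surely*
$$\dim\{t:\alpha_X(t)\ge1\}\le8\beta-7 .$$
*In particular, $X$ is nowhere differentiable if $\beta<7/8$. For each $\beta\in[7/8,1)$, some stationary Gaussian process satisfying the hypothesis is almost surely differentiable on a dense set of dimension exactly $8\beta-7$.*

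*(b) If $\limsup_{r\downarrow0}\sigma^2(r)/r>0$, then $X$ is almost surely nowhere differentiable. For every positive function $\varphi(r)=o(r)$, some stationary Gaussian process with $\limsup_{r\downarrow0}\sigma^2(r)/\varphi(r)=\infty$ is almost surely differentiable on a dense set.*

**Theorem 4 (absence of exceptional points).** *In each of the following cases, almost surely $\alpha_X(t)=H$ for all $t$.*

*(a) Along some sequence of $k$ with $\mu_k=4^{-(H+o(1))k}$, there are radii $r_k=2^{(1-o(1))k}$ such that $\sup_\zeta\mu(\mathcal A_k\cap B(\zeta,r_k))=o(\mu_k)$. This includes every isotropic field with $N\ge2$.*

*(b) $N=1$, $H<1$, and $\sigma$ is nondecreasing on some interval $[0,r_0]$.*

*(c) $N=1$, $0<H<1$, and $\sigma(r)=r^{H+o(1)}$ as $r\downarrow0$.*

We do not classify all possible spectra, nor determine the best bound when $N\ge3$ and $h>H+1$.

The main new tool is a determinantal bound valid for every spectral measure (Proposition 5). Frequency-localized tests of irregularity and the energy method are classical; see Kahane [7]. The idea that regularity improves where auxiliary Gaussian variables are small comes from [1] and [5].

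## 2. A bound for every spectral measure

### 2.1 Preliminaries

The letters $c,C$ denote positive constants. We use the following standard facts.

**Growth.** The oscillations of $X$ on unit cubes are identically distributed and have Gaussian tails. By Borel–Cantelli, $X(t)=O(|t|^2)$ at infinity. So almost surely, whenever $X\in C^h(t)$, there are $M$ and a polynomial $P$ of degree at most $h$ with
$$|X(t+s)-P(s)|\le M|s|^h(1+|s|)^2\qquad(s\in\mathbb R^N).\tag{1}$$

**Covering principle.** Along a sequence $r\to0$, consider random families of balls of radius $O(r)$ with expected cardinality at most $r^{-d+o(1)}$. Almost surely, the points covered by all but finitely many of these families form a set of dimension at most $d$. To see this, pass to a geometrically decreasing subsequence and use Markov's inequality and Borel–Cantelli. We always apply this in a bounded region and then take a countable union.

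**Test functionals.** Fix a Schwartz function $\phi$ whose Fourier transform is supported in $B(0,\frac12)$ and equals $1$ on $B(0,\frac14)$. For $1\le r\le|\xi|$ put
$$T_{\xi,r}f=\int f(s)\,r^N\phi(rs)e^{-is\cdot\xi}\,ds .$$
This functional annihilates polynomials and sends $e_\zeta(s)=e^{is\cdot\zeta}$ to $\hat\phi((\xi-\zeta)/r)$.

Choose $\xi_k\in\mathcal A_k$ with $\mu(B(\xi_k,2^{k-2}))\ge c\mu_k$, and let $Z_k(u)=T_{\xi_k,2^k}X(u+\cdot)$. The spectrum of $Z_k$ is disjoint from its reflection. Hence $Z_k$ is a stationary circular complex Gaussian field, with variance at least $c\mu_k$. If $X\in C^h(t)$, then (1) gives, for $u$ in a bounded set,
$$|Z_k(u)|\le CM(|u-t|+2^{-k})^h.\tag{2}$$
A circular complex Gaussian variable of variance $v$ falls in a given disc of radius $\varepsilon$ with probability at most $\varepsilon^2/v$.

**Variance and spectrum.** When $N=1$,
$$\mu_k\le C\sup_{0\le r\le2^{-k}}\sigma^2(r),\qquad \sigma^2(r)\le Cr^2+C\sum_k\mu_k\min(1,4^kr^2).\tag{3}$$
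The first inequality follows by averaging $\sigma^2$ over $[0,2^{-k}]$.

### 2.2 The determinantal bound

For a finite set $F$ and $R\ge1$, let $d_R(\xi,F)=\min(R,\operatorname{dist}(\xi,F))$ if this distance is at least $1$, and let $d_R(\xi,F)=0$ otherwise. Set $V_0=1$ and
$$V_m(h,R)=\int\prod_{i=1}^m d_R\big(\xi_i,\{0,\xi_1,\dots,\xi_{i-1}\}\big)^{2h}\,d\mu^{\otimes m},\qquad
\Lambda(h)=\sup_{m\ge0}\ \limsup_{R\to\infty}\frac{\log V_m(h,R)}{2\log R}.$$

**Proposition 5.** *For each $h>0$, almost surely $\dim\{\alpha_X\ge h\}\le N-\Lambda(h)$.*

*Proof.* For $h'<h$ we have $V_m(h',R)\le V_m(h,R)\le R^{2m(h-h')}V_m(h',R)$. So $\Lambda$ is nondecreasing and left-continuous, and it suffices to bound the dimension of $\{t:X\in C^h(t)\}$.

Let $R\ge2$ and
$$\nu(ds)=(|s|+1/R)^{-2h-N}(1+|s|)^{-5}\,ds.$$
Let $\Pi$ be the projection in $L^2(\nu)$ onto the orthogonal complement of the polynomials of degree at most $\lceil h\rceil$. Put $Q(u)=\|\Pi X(u+\cdot)\|^2$. If $X\in C^h(t)$ and $|u-t|\le1/R$, then (1) gives $Q(u)\le CM^2\log R$, which is less than $(\log R)^2$ for large $R$. By the covering principle, it is enough to prove
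$$\mathbb P(Q(u)\le y)\le C_m\,y^{m/2}\,V_m(h,R)^{-1/2},\tag{4}$$
with $C_m$ independent of $R$ and $y$.

The complexified covariance operator of the real Gaussian vector $\Pi X(u+\cdot)$ is $\int g_\xi\otimes\overline{g_\xi}\,d\mu$, where $g_\xi=\Pi e_\xi$. Let $\theta_1,\theta_2,\dots$ be its eigenvalues and $E_m$ their $m$-th elementary symmetric function. Then
$$\mathbb P(Q\le y)\le e^{1/2}\,\mathbb Ee^{-Q/(2y)}=e^{1/2}\prod_l(1+\theta_l/y)^{-1/2}\le e^{1/2}y^{m/2}E_m^{-1/2}.$$
The Cauchy–Binet formula, applied in an eigenbasis, gives
$$E_m=\frac1{m!}\int\det\big(\langle g_{\xi_i},g_{\xi_l}\rangle\big)_{i,l\le m}\,d\mu^{\otimes m}.$$
The determinant equals $\prod_i\operatorname{dist}(e_{\xi_i},W_i)^2$, where $W_i$ is spanned by the polynomials above and by $e_{\xi_1},\dots,e_{\xi_{i-1}}$.

Suppose $r=d_R(\xi_i,\{0,\xi_1,\dots,\xi_{i-1}\})$ is nonzero. Then $T_{\xi_i,r}$ vanishes on $W_i$ and equals $1$ at $e_{\xi_i}$. Since $1\le r\le R$, its squared norm on $L^2(\nu)$ is
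$$\int r^{2N}|\phi(rs)|^2(|s|+1/R)^{2h+N}(1+|s|)^5\,ds\le Cr^{-2h}.$$
Hence $\operatorname{dist}(e_{\xi_i},W_i)^2\ge cr^{2h}$. This gives $E_m\ge c_mV_m(h,R)$ and proves (4). ∎

We will use the following immediate estimate. If $1\le r_i\le R$ and the sets $D_i$ satisfy $\operatorname{dist}(D_i,\{0\}\cup D_1\cup\dots\cup D_{i-1})\ge r_i$, then
$$V_m(h,R)\ge\prod_{i=1}^m r_i^{2h}\mu(D_i).\tag{5}$$

### 2.3 Proof of Theorem 1

Kolmogorov's criterion, applied to the mean-square derivatives, shows that the paths are locally $C^a$ for every $a<H$. Thus $\alpha_X\ge H$ everywhere.

The annulus $\mathcal A_k$ contains a set $D$ of diameter at most $2^k$ with $\mu(D)\ge c\mu_k$. Applying (5) to $D$ and $-D$ gives $V_2(h,2^k)\ge c(4^{kh}\mu_k)^2$. Therefore
$$\Lambda(h)\ge2(h-H).\tag{6}$$
Apply Proposition 5 to all rational $h$ and use monotonicity in $h$. ∎

## 3. Nowhere differentiability

### 3.1 The upper bound in Theorem 3(a)

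By Proposition 5, it suffices to prove that $\Lambda(1)>1$ or $\Lambda(1)\ge8(1-\beta)$. Suppose both fail.

Choose $0<\kappa<\kappa'<1-\beta$ with $\Lambda(1)<8\kappa$. The number $K_0=\Lambda(1)/(2\kappa)$ satisfies $K_0<4$ and $K_0\kappa\le\frac12$. We can therefore fix $K\in(K_0,4)$ with
$$K\kappa<1,\qquad K\kappa(K-2)\le1.\tag{7}$$

Let $\mu^+$ be the restriction of $\mu$ to $(0,\infty)$, and let $V_m^+(R)$ be the integral $V_m(1,R)$ taken with $\mu^+$. Using $m$ positive and $m$ negative frequencies gives $V_{2m}(1,R)\ge V_m^+(R)^2$. Hence, for each fixed $m$,
$$V_m^+(R)=o(R^{2K\kappa}).\tag{8}$$

**Step 1: two measures of spectral spread.** For $k\ge0$ put
$$p_k=\inf_F\mu^+\{\xi:\operatorname{dist}(\xi,F)\ge2^k\},\qquad q_k=\inf_{\zeta\in\mathbb R}\mu^+\{\xi:\operatorname{dist}(\xi,\{0,\zeta\})\ge2^k\},$$
where $F$ ranges over the finite $2^{k+3}$-separated sets containing $0$. We need three properties.

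(A) We have $\mu^+([2^k,2^{k+1}))\le p_k\le\mu^+([2^k,\infty))$. In particular $p_k\to0$.

(B) If $B\subset[1,\infty)$, the pairs in $B^2$ at distance in $[2^{k+1},2^{k+2})$ have $\mu\otimes\mu$-measure at most $2p_k\mu(B)$. Indeed, the two points cannot both be at distance less than $2^k$ from an admissible $F$.

(C) Suppose $2^{k_1}\le R$ and $k_{i+1}\le k_i-3$. Suppose also that $0$ and the variables already chosen in the integral $V_m^+(R)$ form a $2^{k_1+3}$-separated set. Then further variables contribute a factor of at least $\prod_i4^{k_i}p_{k_i}$. To see this, restrict the $i$-th new variable to lie at distance at least $2^{k_i}$ from $0$ and all earlier variables. The enlarged set is $2^{k_i}$-separated, so it is admissible at the next step.

**Step 2: a dichotomy.** For every large integer $x$, at least one of the following holds:

(i) $4^kp_k\ge4^{\kappa'x}$ for some $k\le x$;

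(ii) $4^xq_x\ge4^{\kappa'x}$.

Suppose neither holds. By (A), $\int_{(0,2^x)}\xi^2d\mu\le Cx4^{\kappa'x}$. Since (ii) fails, there is $\zeta$ such that $[2^x,\infty)$ has mass less than $4^{(\kappa'-1)x}$ outside
$$B=[2^x,\infty)\cap(\zeta-2^x,\zeta+2^x).$$
By (B),
$$\iint_{B^2}|\xi-\xi'|^2\,d\mu\,d\mu\le4\mu(B)^2+C\mu(B)\sum_{k<x}4^kp_k\le Cx4^{\kappa'x}\mu(B).$$
So some $\zeta'\ge2^x$ satisfies $\int_B|\xi-\zeta'|^2d\mu\le Cx4^{\kappa'x}$.

Choose $s\in[2^{-x},8\cdot2^{-x}]$ with $s\zeta'\in2\pi\mathbb Z$. Bound $|e^{is\xi}-1|$ by $s\xi$ on $(0,2^x)$, by $s|\xi-\zeta'|$ on $B$, and by $2$ on the rest of $(0,\infty)$. This yields $\sigma^2(s)\le Cx4^{(\kappa'-1)x}$. For large $x$ it contradicts $\sigma^2(s)\ge c4^{-\beta x}$.

**Step 3: separated scales.** List the $k$ with $p_k>0$ in order of decreasing $p_k$. Keep an index if it is at distance at least $3$ from those already kept. This produces a $3$-separated set $\mathcal K$, and every $k$ with $p_k>0$ is within distance $2$ of some $k'\in\mathcal K$ with $p_{k'}\ge p_k$.

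For $k\in\mathcal K$, define $v(k)$ by $4^kp_k=4^{\kappa v(k)}$. Fix $\varepsilon>0$ with $(1+\varepsilon)\kappa<\kappa'$. We claim that for each large $x$ there is $k\in\mathcal K$ with $v(k)\ge(1+\varepsilon)x$ and either

(I) $k\le x+2$, or

(II) $x+2<k\le x+\kappa(v(k)-x)$ and $4^xq_x\ge4^{\kappa x}$.

In case (i), passing to a neighbor in $\mathcal K$ gives (I). In case (ii), $\mu^+([2^x,\infty))\ge4^{(\kappa'-1)x}$. By (6) and $\Lambda(1)\le1$ we have $H\ge\frac12$, so the mass above $2^{3x}$ is negligible in comparison. By (A), some $k\in\mathcal K$ with $k\ge x-2$ has $p_k\ge4^{(\kappa'-1)x}/(3x)$. That is,
$$\kappa v(k)\ge k-x+\kappa'x-\log_4(3x).$$
For large $x$ this gives both $v(k)\ge(1+\varepsilon)x$ and $k\le x+\kappa(v(k)-x)$, proving the claim.

**Step 4: iteration.** Start from a large $x_0$. Let $k_j$ be the index associated with $x_j$, and put $x_{j+1}=\lceil v(k_j)\rceil$. The numbers $v(k_j)$ increase strictly, so the $k_j$ are distinct. In both cases $k_j\le x_{j+1}-3$.

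Fix $n$ and let $Y_j=x_{j+1}+x_j+\dots+x_{j-n}$. We show that
$$Y_j\le Kx_j\qquad\text{for all large }j.\tag{9}$$

In case (I), take $R=2^{x_j+2}$ and apply (C) to $k_j,\dots,k_{j-n-1}$, arranged in decreasing order. This gives $V^+_{n+2}(R)\ge c4^{\kappa Y_j}$, and (8) gives (9).

In case (II), take $R=2^{k_j}$. Restrict the first variable to $[R,\infty)$, which contributes at least $4^{\kappa v(k_j)}$. Restrict the second to distance at least $2^{x_j}$ from $0$ and from the first, which contributes at least $4^{\kappa x_j}$. The resulting three points are $2^{x_j}$-separated, so (C) applies to $k_{j-1},\dots,k_{j-n-1}$, arranged in decreasing order. Thus $V^+_{n+3}(R)\ge c4^{\kappa(x_j+Y_j)}$. With $y=x_{j+1}-x_j$, (8) gives
$$x_j+Y_j\le Kk_j\le Kx_j+K\kappa y.$$
Since $Y_j\ge2x_j+y$, we obtain $(1-K\kappa)y\le(K-3)x_j$. By (7), this implies $K\kappa y\le x_j$. Substituting in the last display proves (9).

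Finally, let $z=\limsup x_{j+1}/x_j$, so that $1+\varepsilon\le z\le K$. Along a subsequence realizing this limit, (9) gives $z+1+z^{-1}+\dots+z^{-n}\le K$. Letting $n\to\infty$,
$$K\ge\frac{z^2}{z-1}\ge4,$$
a contradiction. (This last step is the familiar optimality of doubling in linear search.) ∎

### 3.2 The first assertion of Theorem 3(b)

By (3), $\mu_k\ge c2^{-k}$ along a sequence of $k$. Along it,
$$\mathbb P\big(2^k|Z_k(u)|\le\varepsilon\text{ for some }u\in2^{-k}\mathbb Z\cap[0,1]\big)\le C2^k\,\frac{\varepsilon^24^{-k}}{\mu_k}\le C\varepsilon^2 .$$
Suppose $X$ is differentiable at $t$. Subtracting the tangent line and using dominated convergence, justified by (1), gives $\sup_{|u-t|\le2^{-k}}2^k|Z_k(u)|\to0$. By Fatou's lemma, the existence of such a $t\in[0,1]$ has outer probability at most $C\varepsilon^2$. Let $\varepsilon\to0$ and translate. ∎

## 4. Constructions

### 4.1 Tools

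All our examples have the form
$$X(t)=\sum_ja_j\operatorname{Re}\big(e^{i\lambda_jt_1}A_j(t)\big),\tag{10}$$
where $t_1$ is the first coordinate of $t$, and the $A_j$ are independent smooth stationary circular complex Gaussian fields. Each term is stationary. In every example the stated bounds give almost sure locally uniform convergence.

When $N=1$, the difference quotients of the $j$-th term at $t$, within a neighborhood $I$, are bounded by $a_j\sup_I|A_j'|+a_j\lambda_j|A_j(t)|$. By dominated convergence, $X$ is differentiable at $t$ if
$$\sum_ja_j\sup_I|A_j'|<\infty\quad\text{and}\quad\sum_ja_j\lambda_j|A_j(t)|<\infty.\tag{11}$$

Let $G$ be complex white noise convolved with a nonnegative smooth function supported in $B(0,\frac12)$, normalized to have variance $1$. Its covariance $\rho$ is nonnegative, vanishes for $|s|\ge1$, and satisfies $1-\rho(s)\ge c\min(1,|s|^2)$. Its spectral density is positive almost everywhere. Gaussian tails and Borel–Cantelli give the following fact.

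(G) Suppose $\ell_j\ge j$ and, for each $j$, we are given at most $\ell_j$ copies of $G$. Almost surely, for each $M$ and all large $j$, these copies and their derivatives of order at most $M$ are bounded by $\ell_j$ on $B(0,Me^{\ell_j})$.

For a stationary random closed set $S$ with $\mathbb P(0\in S)>0$, write $f_S=\mathbf 1_S/\mathbb P(0\in S)$. Let $A$ be a continuous stationary circular Gaussian field with nonnegative covariance and variance $v$. If $S=\{\eta\le|A|\le2\eta\}$ and $0<\eta^2\le v$, then
$$f_S\le\frac{Cv}{\eta^2},\qquad \mathbb Ef_S(0)f_S(s)\le\frac{Cv}{\max(\eta^2,\ \mathbb E|A(s)-A(0)|^2)}.\tag{12}$$
Indeed, $\mathbb P(0\in S)\asymp\eta^2/v$, and the conditional variance of $A(s)$ given $A(0)$ is at least $\frac12\mathbb E|A(s)-A(0)|^2$.

**Lemma 6.** *Let $0\le d<N$. Let $\mathcal S_j$ be finite families of stationary random closed sets, independent for different $j$. Suppose that every $S\in\mathcal S_j$ satisfies $f_S\le B_j$ and*
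$$\int_{|s|\le1}|\mathbb Ef_S(0)f_S(s)-1|\,|s|^{-d}ds\le\delta_j ,$$
*and that*
$$\sum_n n\Big(\prod_{j\le n}\#\mathcal S_j\Big)\Big(\delta_n\prod_{j<n}B_j\Big)^{1/2}<\infty.$$
*Then almost surely, for every choice of $S_j\in\mathcal S_j$, the set $\liminf S_j$ is dense and has dimension at least $d$.*

*Proof.* Fix a closed rational cube $Q$ of diameter at most $1$. Let $\nu_{m,n}=\mathbf 1_Qf_{S_m}\cdots f_{S_n}\,dt$ and $\nu_{m,m-1}=\mathbf 1_Q\,dt$. Consider the energy seminorm given by $\|\nu\|_d^2=\iint|t-s|^{-d}d\nu\,d\nu$. Note that $\|\nu\|_0$ is the absolute value of the total mass. By independence,
$$\mathbb E\|\nu_{m,n}-\nu_{m,n-1}\|_d^2\le\delta_n\prod_{j<n}B_j,$$
and the same bound holds for $\|\cdot\|_0$. Hence, almost surely,
$$\sum_m\sum_{n\ge m}\ \max_{S_m,\dots,S_n}\big(\|\nu_{m,n}-\nu_{m,n-1}\|_d+\|\nu_{m,n}-\nu_{m,n-1}\|_0\big)<\infty.$$
So for large $m$ and every choice of sets, the measures $(\nu_{m,n})_n$ have mass between $|Q|/2$ and $2|Q|$ and bounded energy. A weak limit point is a nonzero measure of finite $d$-energy on $Q\cap\bigcap_{j\ge m}S_j$. Frostman's criterion completes the proof. ∎

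### 4.2 Sharpness in Theorem 3(a)

Let $\kappa=1-\beta\in(0,\frac18]$ and $d=1-8\kappa=8\beta-7$. For $j$ beyond a large starting index, put
$$\ell_j=2^j-(3/2)^j,\quad\lambda_j=e^{\ell_j},\quad a_j=\lambda_{j+1}^\kappa/\lambda_j,\quad L_j=4^{-j}/a_j,\quad\eta_j=4^{-j}\lambda_{j+1}^{-\kappa}.$$
Then $1\le L_j\le\lambda_j$ and $L_j=\eta_j\lambda_j$. Define $X$ by (10) with $A_j(t)=G_j(L_jt)$, where the $G_j$ are independent copies of $G$.

For $1/\lambda_{j+1}\le r\le1/\lambda_j$,
$$\sigma^2(r)\ge a_j^2\big(1-\rho(L_jr)\cos\lambda_jr\big)\ge c(a_j\lambda_jr)^2=c\lambda_{j+1}^{2\kappa}r^2\ge cr^{2\beta}.$$
So the hypothesis of the theorem holds.

By (G), $a_j|A_j'|\le4^{-j}\ell_j\le2^{-j}$ on any bounded interval for large $j$. On $S_j=\{\eta_j\le|A_j|\le2\eta_j\}$ we have $a_j\lambda_j|A_j|\le2\cdot4^{-j}$. By (11), $X$ is differentiable at every point of $\liminf S_j$.

By (12), and independence at distances at least $1/L_j$,
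$$|\mathbb Ef_{S_j}(0)f_{S_j}(s)-1|\le C\eta_j^{-2}\min(1,|\lambda_js|^{-2}).$$
In Lemma 6 we may therefore take $\mathcal S_j=\{S_j\}$, $B_j=C\eta_j^{-2}$ and $\delta_j=C\eta_j^{-2}\lambda_j^{-8\kappa}$. Then
$$\log\Big(\delta_n\prod_{j<n}B_j\Big)\le2\kappa\Big(\sum_{j=1}^{n+1}\ell_j-4\ell_n\Big)+O(n^2)=-\kappa(3/2)^n+O(n^2).$$
The lemma applies, including when $\beta=7/8$. The points of differentiability are dense and have dimension at least $8\beta-7$. Section 3.1 gives equality. ∎

### 4.3 Sharpness in Theorem 3(b)

Take independent copies $G_j$ of $G$ and independent standard complex Gaussians $g_j$. Set $\lambda_0=1$. Given $\lambda_{j-1}$, make the following choices in order.

1. Choose $K_j$ so that $U_j(t)=G_j(K_jt)$ has the following property with probability at least $1-2^{-j}$: every subinterval of $[-j,j]$ of length $1/(3\lambda_{j-1})$ contains a point where $|U_j|=|g_j|$. This is possible by the intermediate value theorem, because the values of $G_j$ at the integers are independent.
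2. Choose $M_j\ge1$ so that $|g_j|+\sup_{[-j,j]}(|U_j|+|U_j'|)\le M_j$ with probability at least $1-2^{-j}$.
3. Choose $\lambda_j$ so that $\sqrt{\lambda_j}\ge30\lambda_{j-1}$ and so that $a_j=2^{-j}M_j^{-1}\lambda_j^{-1/2}$ satisfies $a_j^2\ge j\varphi(1/\lambda_j)$. This is possible because $\varphi(r)=o(r)$.

Use $A_j(t)=U_j(t)+g_je^{i\sqrt{\lambda_j}\,t}$ in (10). Then $\sigma^2(1/\lambda_j)\ge ca_j^2\ge cj\varphi(1/\lambda_j)$. Almost surely the properties in 1 and 2 hold for all large $j$, and then $a_j|A_j'|\le2^{-j}$ on $[-j,j]$.

For such $j$, let $I\subset[-j,j]$ be a closed interval of length $1/\lambda_{j-1}$. Its middle third contains a point $u$ with $|U_j(u)|=|g_j|$. Within distance $\pi/\sqrt{\lambda_j}$ of $u$ there is $u'$ with $g_je^{i\sqrt{\lambda_j}\,u'}=-U_j(u)$. On $I'=[u',u'+1/\lambda_j]\subset I$ we have $|A_j|\le6M_j/\sqrt{\lambda_j}$, that is,
$$a_j\lambda_j|A_j|\le6\cdot2^{-j}.$$
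Iterating gives nested intervals whose common point satisfies (11). The iteration can be started inside any open interval. This completes the proof of Theorem 3. ∎

### 4.4 Proof of Theorem 2(a)

Note that $\Delta\le\tau$ and $\gamma_*(h)\ge2(h-H)$. Set $\gamma(H)=0$. Choose a countable dense subset of $[H,H^*)$ containing $H$, and a sequence $(b_j)_{j\ge2}$ in it that takes each of its values infinitely often. Put
$$\ell_j=2^{4^j},\qquad\lambda_j=2^{\ell_j},\qquad a_j=\lambda_j^{-b_j},\qquad\theta_j=1-1/j.$$
For integers $\sqrt{\ell_j}\le k\le\ell_j$, and independent copies $G_{j,k}$ of $G$, put
$$w_{j,k}=\min\big(2^{-k\gamma(b_j)/2},\ \lambda_j^{\tau-H^*+b_j}2^{-k\tau}\big)^{\theta_j},\qquad A_j(t)=\sum_kw_{j,k}G_{j,k}(2^kt).$$
Define $X$ by (10). We often omit the index $j$, and $o(1)$ refers to $j\to\infty$.

We have $2^{-k}\le w_k\le1$. The sequence $w_k$ is nonincreasing and $2^kw_k$ is nondecreasing. The variance $v$ of $A_j$ lies in $[4^{-\sqrt\ell},\ell]$, so $v=\lambda^{o(1)}$. Also
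$$aw_k\le\lambda^{o(1)}\min\big(\lambda^{-H},\ \lambda^{\tau-H^*}2^{-k\tau}\big).\tag{13}$$
By (G), $|A_j|\le\lambda^{o(1)}$ on bounded sets.

**Step 1: a formula for the exponent.** We show that almost surely, for every $t$,
$$\alpha_X(t)=\min(H^*,e(t)),\qquad\text{where}\quad e(t)=\liminf_j\frac{-\log(a_j|A_j(t)|)}{\log\lambda_j}\ge H.\tag{14}$$

Freeze the envelopes at $t$. That is, put $z_j=a_je^{i\lambda_jt_1}A_j(t)$ and $W(s)=\sum_j\operatorname{Re}(z_je^{i\lambda_js_1})$. This series converges in the $C^h$ norm for $h<e(t)$. Conversely, the test functional with center $(\lambda_j,0,\dots,0)$ and radius $\lambda_j/2$ sends $W$ to $z_j/2$. So $W\in C^h(0)$ implies $z_j=O(\lambda_j^{-h})$. Hence $\alpha_W(0)=e(t)$.

The remainder $X(t+s)-W(s)$ is the real part of the sum, over $j$ and $k$, of
$$u(s)=aw_ke^{i\lambda(t_1+s_1)}\big[G_{j,k}(2^kt+2^ks)-G_{j,k}(2^kt)\big].$$
We check that it belongs to $C^h(0)$ for every $h<H^*$. Let $|s|\le1$.

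If $H^*\le1$, then (G) and interpolation between the two bounds in (13) give
$$|u(s)|\le\lambda^{o(1)}aw_k2^{kh}|s|^h\le\lambda^{-H(1-h/H^*)+o(1)}|s|^h.$$

If $H^*>1$, take $1<h<H^*$ and $n=\lfloor h\rfloor$. Now $aw_k2^k\le\lambda^{1-H^*+o(1)}$, so $|u(s)|\le\lambda^{1-H^*+o(1)}|s|$. On $|s|\le1/\lambda$, derivatives of $u$ of any fixed order $i$ are at most $\lambda^{i-H^*+o(1)}$. The Taylor polynomial $P_u$ of degree $n$ at $0$ therefore satisfies
$$|u(s)-P_u(s)|\le\lambda^{-H^*+o(1)}\min\big((\lambda|s|)^{n},(\lambda|s|)^{n+1}\big)\le\lambda^{h-H^*+o(1)}|s|^h.$$

These bounds, and the Taylor coefficients, are summable over $j$ and $k$. Thus $\min(\alpha_X,H^*)=\min(e,H^*)$.

It remains to show $\alpha_X\le H^*$. When $b_j=H$, the term $k=\ell_j$ has the form $\lambda^{-H^*+o(1)}Y(\lambda t)$, where $Y$ is a copy of $\operatorname{Re}(e^{it_1}G(t))$. The spectral measure of $Y$ charges every ball. Apply (5) to $m$ fixed balls, separated from one another and from $0$, and dilated by $\lambda$. This gives $\Lambda(h)\ge m(h-H^*)$ for every $m$. Proposition 5 now proves (14).

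**Step 2: the upper bound.** Fix one of the values $b$ and a rational $\varepsilon\in(0,1)$. Consider the $j$ with $b_j=b$, and let $k=\lfloor\varepsilon\ell_j\rfloor$. If $\alpha_X(t)>b+\varepsilon$, then (14) gives $|A_j(t)|\le\lambda^{-\varepsilon}\le w_k$ for all large such $j$.

By (G), the oscillation of $A_j$ on a dyadic cube of side $2^{-k}$ in a bounded region is at most
$$C\ell\sum_{k'}w_{k'}\min(1,2^{k'-k})\le C\ell^2w_k.$$
So $t$ lies in a cube at whose center $|A_j|\le C\ell^2w_k$. The expected number of such cubes is at most
$$C2^{kN}\ell^4w_k^2/v\le2^{k(N-\gamma(b)+o(1))}.$$
Hence $\dim\{\alpha_X>b\}\le N-\gamma(b)$. By left continuity, almost surely $\dim\{\alpha_X\ge h\}\le N-\gamma(h)$ for all $h\in(H,H^*]$. In particular $\alpha_X=H$ almost everywhere, so the index is $H$ by Theorem 1.

**Step 3: the lower bound.** Fix a rational $d\in[0,N)$. For each $g\in\{H+i\Delta/j:0\le i\le j\}$ with $\gamma(g)\le N-d$, define a set $S_j(g)$ as follows. If $g\le b_j$, let $S_j(g)=\mathbb R^N$. Otherwise let
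$$S_j(g)=\{\eta\le|A_j|\le2\eta\},\qquad\eta=\min\big(\sqrt v,\ \lambda^{-\theta(g-b)}\big).$$
These sets form the family $\mathcal S_j$.

For $S\in\mathcal S_j$, we have $\mathbb Ef_S(0)f_S(s)=1$ when $|s|>2^{-\sqrt\ell}$. We claim that for the remaining $s$,
$$\mathbb Ef_S(0)f_S(s)\le C\ell\,|s|^{-\theta\gamma(g)}.\tag{15}$$
This is clear if $g\le b$ or $\eta^2=v$, so assume neither holds. For $|s|\le1/\lambda$, it follows from (12) and $2(g-b)\le\gamma(g)$.

Otherwise $2^{-k-1}<|s|\le2^{-k}$ for an admissible $k$, and $\mathbb E|A_j(s)-A_j(0)|^2\ge cw_k^2$. Put $p=(g-b)/(\tau-H^*+g)\in(0,1]$. A maximum dominates the geometric mean with weights $1-p$ and $p$, so
$$\max\big(\lambda^{-(g-b)},\ \lambda^{\tau-H^*+b}2^{-k\tau}\big)\ge2^{-k\tau p}.$$
Since $2\tau p\le\gamma_*(g)\le\gamma(g)$ and $\gamma(b)\le\gamma(g)$, we get $\max(\eta,w_k)\ge2^{-k\theta\gamma(g)/2}$. Now (12) proves (15).

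In Lemma 6 we can thus take
$$\#\mathcal S_j\le j+1,\qquad B_j=C\ell_j\lambda_j^2,\qquad\delta_j=Cj\ell_j\,2^{-(N-d)\sqrt{\ell_j}/j}.$$
The series in the lemma converges, because $\sqrt{\ell_n}=\ell_{n-1}^2$ while $\prod_{j<n}B_j\le2^{C\ell_{n-1}}$.

On the resulting almost sure event, take any $h\in(H,H^*]$ with $\gamma(h)\le N-d$. Let $g_j$ be the largest grid point not exceeding $h$, and let $t\in\liminf S_j(g_j)$. When $b_j<g_j$, which happens infinitely often, $a_j|A_j(t)|=\lambda_j^{-h+o(1)}$. For the other $j$, $a_j|A_j(t)|\le\lambda_j^{-h+o(1)}$. By (14), $\alpha_X(t)=h$.

Taking $d=0$ shows that every $h\in(H,H^*]$ is attained. Letting $d$ range over the rationals gives $\dim\{\alpha_X=h\}\ge N-\gamma(h)$ for all $h$ simultaneously. ∎

**Remark.** The covariances in Sections 4.2 and 4.4 are supported in the unit ball. Their $2\pi$-periodizations define Gaussian Fourier series with the same law on small cubes. So these examples also exist among Gaussian Fourier series.

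## 5. Proof of Theorem 2(b)

Theorem 1 gives $\Delta\le N/2$. Let $\lambda=2^k$ run through a sequence with $\mu_k=\lambda^{-2H+o(1)}$. Write $Z=Z_k$, and let $\omega(s)^2$ be the conditional variance of $Z(s)$ given $Z(0)$. We first show that
$$\omega(s)\le\lambda^{o(1)}|s|^{H^*}\qquad\text{uniformly for }1/\lambda\le|s|\le\sqrt N.\tag{16}$$

If not, there are $\varepsilon>0$ and, along a subsequence, lags $s$ with $\omega(s)\ge\lambda^\varepsilon|s|^{H^*}$. Let $h<H^*$. Suppose $\alpha_X(t)\ge H^*$, and let $u$ be the nearest point of $\lambda^{-1}\mathbb Z^N$. By (2), eventually $|Z(u)|\le\lambda^{-h}\log\lambda$ and $|Z(u+s)|\le|s|^h\log\lambda$. For fixed $u$, this has probability at most
$$\lambda^{-2\Delta+4(H^*-h)-2\varepsilon+o(1)}.$$
For $h$ close to $H^*$, the covering principle contradicts the hypothesis. This proves (16).

For a suitable complex number $z$ of modulus $1$, we have $\mathbb E|Z(s)-zZ(0)|^2\le2\omega(s)^2$. Gaussian tails and Borel–Cantelli then give
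$$\big||Z(u)|-|Z(u')|\big|\le\lambda^{o(1)}|u-u'|^{H^*}$$
for all lattice points $u,u'\in[0,1]^N$ and all large $\lambda$, with a deterministic $o(1)$. If $H^*>1$, sum this bound along a lattice path. In either case,
$$\big||Z(u)|-|Z(u')|\big|\le\lambda^{-H^*+o(1)}(\lambda|u-u'|)^\tau .$$

Fix $h\in(H,H^*)$ and put $r=\min(1,\lambda^{-1+(H^*-h)/\tau})$. Choose $O(r^{-N})$ lattice points forming a $Cr$-net of $[0,1]^N$. If $t\in[0,1]^N$ and $\alpha_X(t)>h$, then (2) and the last display show that eventually $|Z(u)|\le\lambda^{-h+o(1)}$ at the nearest net point $u$. For fixed $u$, this has probability at most $\lambda^{-2(h-H)+o(1)}$.

If $\Delta>1$, choose $h<H^*-1$, so that $r=1$. Then almost surely no point has exponent greater than $h$, contrary to the hypothesis. Hence $\Delta\le1$. In that case the probability above is at most $r^{\gamma_*(h)+o(1)}$, and the covering principle gives $\dim\{\alpha_X>h\}\le N-\gamma_*(h)$. Use rational $h$ and the continuity of $\gamma_*$ to conclude. ∎

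## 6. Proof of Theorem 4

By Proposition 5, it suffices to show $\Lambda(h)=\infty$ for all $h>H$ close to $H$. Suppose $\Lambda(h)<\infty$. Let $\varepsilon>0$ and take an integer $n>\Lambda(h)/\varepsilon$. For every large $R$ there is then a set $F\ni0$ of at most $n$ points with
$$\int d_R(\xi,F)^{2h}\,d\mu\le R^{2\varepsilon}.\tag{17}$$
Otherwise, successive integration would give $V_n(h,R)\ge R^{2n\varepsilon}$ along a sequence.

**(a)** Take $R=r_k$ and $\varepsilon<h-H$. The left side of (17) is eventually at least $r_k^{2h}\mu_k/2=R^{2(h-H)+o(1)}$, a contradiction. For isotropic fields with $N\ge2$, take $r_k=2^k/k$. A ball of that radius covers a proportion $O(k^{1-N})$ of each sphere in $\mathcal A_k$ centered at $0$.

**(b)** Take $H<a<h<1$ and $\varepsilon<h-a$. By (3), $\sigma(r)/r^a$ is unbounded near $0$. Maximizing it on $[\delta,r_0]$ and letting $\delta\to0$ gives a sequence $r\to0$ with $\sigma(r)\ge r^a$ and
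$$1\le\sigma(ur)/\sigma(r)\le u^a\qquad(1\le u\le r_0/r).$$

Use (17) with $R=1/r$, and let $\pi(\xi)$ be a nearest point of $F$ to $\xi$. For each fixed integer $u\ge1$,
$$\int|e^{iur\xi}-e^{iur\pi(\xi)}|^2d\mu\le C_u(r^{2h-2\varepsilon}+r^2)=o(\sigma^2(r)).$$
Consequently
$$\frac{\sigma^2(ur)}{\sigma^2(r)}=\sum_{l=1}^nc_l\,|1+z_l+\dots+z_l^{u-1}|^2+o(1),$$
where $c_l\ge0$ and $|z_l|=1$ depend on $r$ but not on $u$. Taking $u=1$ gives $\sum c_l\to1$.

Pass to a subsequence along which all $c_l$ and $z_l$ converge. The limiting sum $\psi(u)$ satisfies $1\le\psi(u)\le u^{2a}$ for all integers $u\ge1$. The upper bound forces $c_l=0$ whenever $z_l=1$. Thus $\psi(u)\le C\sum_l|z_l^u-1|^2$. Dirichlet's simultaneous approximation theorem gives $\inf_u\psi(u)=0$, a contradiction.

**(c)** We have $\mu_k\le4^{-(H-o(1))k}$ and $0<H<1$. So for each $\delta>0$, the terms with $|k-x|>\delta x$ in the bound (3) for $\sigma^2(2^{-x})$ are negligible. Hence, as $x\to\infty$, there is $k=x+o(x)$ with $\mu_k=4^{-(H+o(1))k}$.

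Apply this at the $m$ values $x(2-i/m)$, $1\le i\le m$, and use the resulting annuli in (5). We obtain $\Lambda(h)\ge m(h-H)/2$ for every $m$. ∎
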